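# Local Langlands correspondence in analytic families for classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the local Langlands correspondence in characteristic-zero families for quasi-split symplectic, odd orthogonal and unitary $p$-adic groups, extending an existence and uniqueness theorem of Disegni for $\mathrm{GL}_n$. We find the irreducible constituents of every fibre, characterise the points where the family is flat, and compute the fibres there. These points include all normal points of the base and all pure specialisations. The main step is the construction of a generic correspondence for these groups by means of exotic Springer fibres. We also show that no such correspondence exists for split $\mathrm{SO}_{2n}$ ($n\geq 2$) or $F_4$.

## 1. Introduction

This paper attaches families of smooth representations of classical $p$-adic groups to families of Langlands parameters, and determines how they specialise.

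For $\mathrm{GL}_n$ the model is [Dis, Theorem 4.4.1], which follows the work of Emerton, Helm and Moss in mixed characteristic [EH, Hel, HM]. To a Weil–Deligne representation $\phi$ over a reduced Noetherian scheme it attaches a unique torsion-free strictly co-Whittaker module with generic fibres $\pi_{\rm gen}(\phi_{|\eta})$. It further asserts that the fibre at any point $x$ is a quotient of $\pi_{\rm gen}(\phi_{|x})$, with equality if the monodromy does not drop along some component through $x$.

That theory rests on a special feature of $\mathrm{GL}_n$: a representation induced from essentially square-integrable ones, taken in a suitable order, is co-Whittaker. For other groups this is false, as the reducible unitary principal series of $\mathrm{SL}_2$ already show. One therefore needs a replacement for $\pi_{\rm gen}$, and a proof that it varies in flat families.

We describe the results in §1.1 and their limits in §1.2.

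### 1.1. The results

Let $F$ be a finite extension of $\mathbf Q_p$ with residue cardinality $q$. Let $G$ be the group of $F$-points of $\mathrm{GL}_n$, of split $\mathrm{SO}_{2n+1}$, of $\mathrm{Sp}_{2n}$, or of a quasi-split unitary group $\mathrm U_n$. Fix a Whittaker datum $(U,\psi)$. All coefficient fields and schemes lie over $k_0=\mathbf Q(\sqrt q,\mu_{p^\infty})\subset\mathbf C$.

In §2 we introduce the variety $\mathfrak X'$ of parameters for $G$, and co-Whittaker modules. In §3 we construct a co-Whittaker module over $\mathfrak X'$ and prove that it is **flat** (Theorem 3.1.2). Its fibres define the generic correspondence $\phi\mapsto\pi_{\rm gen}(\phi)$. The representation $\pi_{\rm gen}(\phi)$ has the same Jordan–Hölder factors, with multiplicities, as the induction of the generic discrete series attached to $\phi$. For $\mathrm{GL}_n$ it is the representation used in [Dis], in the unitary normalisation.

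In §4 we prove the main result, Theorem 4.2.1. Let $\phi$ be a family of parameters over a reduced Noetherian scheme $X$. There is a unique torsion-free strictly co-Whittaker module $\pi(\phi)$ with generic fibres $\pi_{\rm gen}(\phi_{|\eta})$. Its specialisations are governed by the classifying rational map $X\dashrightarrow\mathfrak X'$.

- At every point $x$, the constituents of $\pi(\phi)_{|x}$ are exactly those of the $\pi_{\rm gen}(\phi')$, where $\phi'$ runs over the limits of that map at $x$.
- The fibre surjects onto $\pi_{\rm gen}(\phi_{|x})$ if and only if the monodromy does not drop along some component through $x$.
- The module $\pi(\phi)$ is flat at $x$ if and only if the rational map is regular at $x$. The fibre is then $\pi_{\rm gen}$ of its value. This applies to all normal points, and to all points near which the monodromy is constant.

A recognition theorem and a version for several places follow.

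### 1.2. Limits of the results

The statement one would most like is the theorem of [Dis], word for word, for every quasi-split group. In §5 we disprove it, whatever definition of $\pi_{\rm gen}$ is adopted. For $\mathrm{SO}_5$, the surjection from $\pi_{\rm gen}(\phi_{|x})$ onto the fibre fails over a smooth curve, and the isomorphism criterion fails at a node. For split $\mathrm{SO}_{2n}$ and $F_4$, compatibility with specialisation fails even over a smooth base with constant monodromy.

We do not determine the multiplicities of the constituents at points where $\pi(\phi)$ is not flat. For $\mathrm{GL}_n$ we neither use nor reprove the assertions of [Dis] about such points. That paper also allows smaller coefficient fields, and local fields of positive characteristic.

#### 1.2.1. Related works

Dat, Helm, Kurinczuk and Moss [DHKM] identify the functions on the space of semisimple parameters of a classical group with the endomorphisms of the Gelfand–Graev representation. That isomorphism of rings, also called local Langlands in families, does not see the monodromy; it is one of our inputs. For categorical statements see [Hlm, HSX]. The construction of torsion-free families in Lemma 2.3.3 is that of [Hel] and [Dis, §4.3].

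Our geometric input is a theorem of Kato [Ka2] on his exotic Springer fibres [Ka1]. Unions of graphs like those in §5.2, and their relation to the equivariant cohomology of ordinary Springer fibres, are studied in [KP, HKM].

## 2. Bernstein varieties and co-Whittaker modules

### 2.1. Parameters

Let $E/F$ be the quadratic extension defining $G$ in the unitary case, and let $E=F$ otherwise. We write $\rho^*$ for the dual of a representation of $W_E$, or its conjugate dual in the unitary case, and understand "self-dual" accordingly. Let $S_j$ be the indecomposable Weil–Deligne representation with underlying representation $|\cdot|^{(1-j)/2}\oplus\dots\oplus|\cdot|^{(j-1)/2}$.

Over an algebraically closed field, a Frobenius-semisimple Weil–Deligne representation has the form $\phi=\bigoplus_j\phi_j\otimes S_j$, with uniquely determined semisimple representations $\phi_j$ of $W_E$. We call it a *parameter* for $G$ if, in the four respective cases, it is:

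- of dimension $d=n$;
- symplectic of dimension $d=2n$;
- orthogonal of dimension $d=2n+1$ and determinant $1$;
- self-dual of sign $(-1)^{n-1}$ and dimension $d=n$.

These classify the conjugacy classes of Langlands parameters of $G$ [GGP, Theorem 8.1]. The *type* $t(\phi)$ is the partition of $d$ given by the Jordan blocks of $N$. Types are ordered by dominance. We write $\mathrm{ss}(\phi)$ for the parameter obtained by replacing $N$ with $0$.

A *family of parameters* over a reduced Noetherian scheme $X$ is a Weil–Deligne representation of $W_E$ on a locally free $\mathscr O_X$-module whose geometric fibres become parameters after Frobenius-semisimplification. We put $t(x)=t(\phi_{|x})$.

Every parameter can be written as
$$\phi=\phi^0\oplus\bigoplus_{i=1}^k\big(\rho_i\otimes S_{j_i}\ \oplus\ \rho_i^*\otimes S_{j_i}\big).\tag{2.1.1}$$
Here the $\rho_i$ are irreducible, and $\phi^0$ is a multiplicity-free sum of indecomposables which are self-dual of the same sign as $\phi$. For $\mathrm{GL}_n$ one omits $\phi^0$ and the duals. The expression is unique up to reordering and exchanging $\rho_i$ with $\rho_i^*$.

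Over $\mathbf C$, the decomposition (2.1.1) gives a Levi subgroup $M$ and a generic essentially square-integrable representation $\delta$ of $M$ [Ar2, Mok]. For a parabolic $P$ with Levi $M$, put
$$I(\phi)=\mathrm{Ind}_P^G\,\delta\qquad\text{(normalised induction).}$$
Its Jordan–Hölder factors depend only on $\phi$. By Rodier's theorem exactly one of them is generic.

Let $\mathsf A=\mathbf G_m^k$ be the torus of unramified characters of $M$. Twisting the $\rho_i$ gives a family $(\phi_\chi)_{\chi\in\mathsf A}$ of constant type, with $I(\phi_\chi)=\mathrm{Ind}_P^G\,\delta\chi$.

### 2.2. The extended Bernstein variety

Let $\mathfrak Y_m$ be the coarse moduli scheme of $m$-dimensional semisimple representations of $W_E$. Its geometric components are products of symmetric powers of unramified-twist orbits of irreducible representations. Each such orbit is a copy of $\mathbf G_m$.

By means of $\phi\mapsto(\phi_j)_j$, view the parameters as geometric points of $\coprod\prod_j\mathfrak Y_{m_j}$, where the union is over the solutions of $\sum jm_j=d$.

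**Lemma 2.2.1.** *The parameters are the geometric points of a smooth closed subscheme $\mathfrak X'$. Each of the maps $\mathsf A\to\mathfrak X'_{\mathbf C}$ is finite and flat onto a connected component. If $\mathfrak X\subset\mathfrak X'$ is the locus $N=0$, then $\mathrm{ss}\colon\mathfrak X'\to\mathfrak X$ is finite.*

*Proof.* The maps from the tori $\mathsf A$ are finite. By the uniqueness in (2.1.1) their images are equal or disjoint, and each ambient component contains finitely many of them.

Such an image is a product, over the integers $j$ and the twist orbits up to duality, of factors of the following kinds. For $\mathrm{GL}_n$, or for an orbit not stable under duality, the factor is isomorphic to a symmetric power of $\mathbf G_m$. On a stable orbit choose a coordinate in which duality is $z\mapsto z^{-1}$. The factor then consists of the polynomials $f_0(T)\prod_i(T-z_i)(T-z_i^{-1})$ with $f_0$ fixed. This is an affine-linear subspace of the space of monic polynomials.

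Hence the images are smooth, and the finite maps onto them are flat. The description holds over any algebraically closed field, and the set of parameters is Galois-stable, so it descends to $k_0$. Finally, each $\mathsf A$ is finite over $\mathfrak X_{\mathbf C}$, and only finitely many components have a given restriction to inertia. ∎

The coarse moduli space of $L$-parameters used in [DHKM] is reduced, and it maps finitely and bijectively onto the smooth scheme $\mathfrak X$. It is therefore equal to $\mathfrak X$.

Finitely many geometric points of $\mathfrak X'$ are always defined over an algebraically closed field which embeds in $\mathbf C$ over $k_0$. We use this without comment to reduce statements about geometric points to the complex case.

### 2.3. Co-Whittaker modules

Let $\mathfrak W=\text{c-Ind}_U^G\psi$, with coefficients in $k_0$. The following combines [BH], [CS2, Appendix] and the main theorem of [DHKM]; for $\mathrm{GL}_n$ see [Hel, HM].

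**Theorem 2.3.1.** *There is a decomposition $\mathfrak W=\bigoplus_{\mathfrak c}\mathfrak W_{\mathfrak c}$, indexed by the components of $\mathfrak X$, with no nonzero maps between distinct summands. Each $\mathfrak W_{\mathfrak c}$ is finitely generated and projective. It has endomorphism ring $\mathscr O(\mathfrak c)$ and is admissible over that ring. The fibre at $z\in\mathfrak X(\mathbf C)$ has as a quotient the unique generic irreducible representation with semisimple parameter $z$. Semisimple parameters are compatible with parabolic induction.*

We regard $\mathfrak W$ as a sheaf on $\mathfrak X$. For a smooth quasicoherent $\mathscr O_X[G]$-module $V$, put
$$V^\psi=\bigoplus_{\mathfrak c}\mathrm{Hom}_G(\mathfrak W_{\mathfrak c},V).$$
This functor is exact and commutes with base change, because each $\mathfrak W_{\mathfrak c}$ is finitely generated and projective. For $\mathrm{GL}_n$ it is the top derivative.

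**Definition 2.3.2.** The module $V$ is *strictly co-Whittaker* if it is admissible, $V^\psi\cong\mathscr O_X$, and $V$ is generated by the images of the maps in $V^\psi$. Over a field we drop the word "strictly".

When $X$ is reduced, we call $V$ *torsion-free* if it embeds in the product of its generic fibres.

**Lemma 2.3.3.** *Let $X$ be Noetherian.*

1. *The strictly co-Whittaker modules over $X$ are the quotients $\alpha^*\mathfrak W/\mathscr J$, where $\alpha\colon X\to\mathfrak X$ is a morphism and $\mathscr J^\psi=0$. The isomorphism class determines $\alpha$ and $\mathscr J$.*
2. *For a field-valued point $z$ of $\mathfrak X$, the fibre $\mathfrak W_{|z}$ has a unique irreducible quotient $\sigma_z$. It is absolutely irreducible.*
3. *Let $X$ be reduced. Suppose given $\alpha\colon X\to\mathfrak X$ and, for each generic point $\eta$, a nonzero quotient $V_\eta$ of $(\alpha^*\mathfrak W)_{|\eta}$. Then the image of $\alpha^*\mathfrak W\to\prod_\eta V_\eta$ is the unique torsion-free strictly co-Whittaker module with these generic fibres. Its formation commutes with flat pullback to reduced Noetherian schemes.*

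*Proof.* We have $(\alpha^*\mathfrak W)^\psi=\mathscr O_X$, so the quotients in (1) are strictly co-Whittaker. Conversely, the action of the endomorphisms of $\mathfrak W$ on $V^\psi\cong\mathscr O_X$ defines $\alpha$. A generator of $V^\psi$ is unique up to a unit and gives a surjection $\alpha^*\mathfrak W\to V$.

The proper submodules of $\mathfrak W_{|z}$ are those killed by $(\ )^\psi$, so there is a largest one. The endomorphisms of the quotient $\sigma_z$ act faithfully on the line $\sigma_z^\psi$. They are thus scalars, which proves (2).

If $V$ is the image in (3), then $V^\psi$ is the image of $\mathscr O_X$ in $\prod_\eta k(\eta)$, which is $\mathscr O_X$. Any other module as in (3) has the same $\alpha$ and $\mathscr J$ at the generic points, by (1). It has the same $\alpha$ since $X$ is reduced, and then the same $\mathscr J$ since it is torsion-free. Flat pullback to a reduced scheme preserves torsion-freeness. ∎

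For a reduced scheme $Y$ over $\mathfrak X$, we denote by $\mathfrak V_Y$ the module obtained by taking every $V_\eta$ irreducible.

## 3. Generic local Langlands correspondence

### 3.1. Definition and properties

**Definition 3.1.1.** Let $\mathfrak V=\mathfrak V_{\mathfrak X'}$, formed component by component with respect to $\mathrm{ss}\colon\mathfrak X'\to\mathfrak X$. For a field-valued point $\phi$ of $\mathfrak X'$, put
$$\pi_{\rm gen}(\phi)=\mathfrak V_{|\phi}.$$

This is a co-Whittaker representation, and its formation commutes with field extensions.

**Theorem 3.1.2.**

1. *The module $\mathfrak V$ is flat over $\mathfrak X'$.*
2. *For a complex parameter $\phi$, the representations $\pi_{\rm gen}(\phi)$ and $I(\phi)$ have the same Jordan–Hölder factors, with multiplicities. They are isomorphic for any choice of $P$ which makes $I(\phi)$ co-Whittaker.*
3. *Every regular function on a finite union of components of $\mathfrak X'$ has the form $\mathrm{tr}(h\,|\,\mathfrak V)$, with $h\in C_c^\infty(G,k_0)$.*

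For $\mathrm{GL}_n$ a parabolic as in (2) always exists [EH, §4.3], so we recover the usual generic correspondence. We prove (1) in §§3.2–3.4, and the rest in §3.5. Until then we work over $\mathbf C$.

### 3.2. Hecke algebras

Fix a component $\mathfrak c$ of $\mathfrak X_{\mathbf C}$. Then $\mathfrak W_{\mathfrak c}$ lies in a single Bernstein block, with centre $Z=\mathscr O(\mathfrak c)$. Let $\mathsf T$ be the variety of unramified twists of a supercuspidal representation defining the block, and let $B=\mathscr O(\mathsf T)$.

By Heiermann [He1, He2], the block is equivalent to the category of modules over an extended affine Hecke algebra
$$\mathscr H=\mathscr H_0\otimes B=B\otimes\mathscr H_0 .$$
Here $\mathscr H_0$ is the Hecke algebra of a finite group $W$, and $Z=B^W$. The algebra $\mathscr H$ is a tensor product of factors of two kinds. For each of them $B=\mathbf C[X_1^{\pm1},\dots,X_m^{\pm1}]$, and we list the group $W$ and the $c$-function $c=\mathsf n/\mathsf d$.

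**(A)** $W=S_m$, and
$$\mathsf n=\prod_{i<j}(1-uX_i^{-1}X_j),\qquad \mathsf d=\prod_{i<j}(1-X_i^{-1}X_j).$$

**(C)** $W=\{\pm1\}^m\rtimes S_m$, and
$$\mathsf n=\prod_{i<j,\,\pm}(1-uX_i^{-1}X_j^{\pm1})\prod_i(1-aX_i^{-1})(1+bX_i^{-1}),$$
$$\mathsf d=\prod_{i<j,\,\pm}(1-X_i^{-1}X_j^{\pm1})\prod_i(1-X_i^{-2}).$$

The constants $u>1$ and $a,b>0$ are real. Case (C) covers the root systems $B_m$ and $C_m$, and also $D_m$ extended by its diagram involution, for which $a=b=1$. From now on $\mathsf n$, $\mathsf d$ and $c$ denote the products over all factors.

Let $e\in\mathscr H_0$ be the idempotent of the Steinberg character. The equivalence can be normalised so that an irreducible representation is generic exactly when $e$ does not kill its module [OS, Theorem E]; see also [BS]. Macdonald's formula [Mac, §5.5] says that, up to a nonzero constant,
$$efe=\Lambda(f)\,e,\qquad \Lambda(f)=\sum_{w\in W}w(fc)\in Z\qquad(f\in B).\tag{3.2.1}$$

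**Lemma 3.2.1.** *Let $A$ be a Noetherian $Z$-algebra which is a domain, and let $B_A=B\otimes_ZA$. The Hecke module of $\mathfrak V_{\mathrm{Spec}\,A}$ is isomorphic, as an $A$-module, to the ideal $\mathsf nB_A$.*

*Proof.* By (3.2.1) we have $e\mathscr He=Ze$. So the projective modules $\mathscr He$ and $\mathfrak W_{\mathfrak c}$ have the same simple quotients, each with multiplicity one. Over each local ring of $Z$ at a closed point they are thus projective covers of the same simple module. They therefore differ by an invertible $Z$-module, which is trivial because $Z$ is factorial. Identify $\mathscr He$ with $B$ by $f\mapsto fe$.

Let $k$ be the fraction field of $A$. We have $e\mathscr H=eB$. Hence the largest submodule of $B_k$ killed by $e$ is
$$\{f\in B_k:\ \Lambda(gf)=0\text{ for all }g\in B_k\}.\tag{3.2.2}$$
Now $\mathsf d$ is the Weyl denominator of a product of general linear and symplectic groups. Therefore $B$ is free over $Z$, and the pairing $(f,g)\mapsto\sum_w w(fg/\mathsf d)$ is perfect [KL, §1.6]. It follows that (3.2.2) is the annihilator of $\mathsf n$. The image of $B_A$ in the quotient by this annihilator is isomorphic to $\mathsf nB_A$. ∎

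### 3.3. Exotic Springer fibres

Cohomology has complex coefficients.

**Lemma 3.3.1.** *Let a torus $S$ act on a smooth projective variety $Y$. Let $Y'$ be a closed stable subvariety such that $H^*(Y)\to H^*(Y')$ is onto. Then $H_S^*(Y')$ is free over $H_S^*(\mathrm{pt})$, is a quotient of $H^*_S(Y)$, and embeds in $H_S^*(Y'^S)$. Moreover $H^*(Y^S)\to H^*(Y'^S)$ is onto.*

*Proof.* As $Y$ is smooth and projective, $H^*_S(Y)\to H^*(Y)$ is onto. Lift a basis of $H^*(Y')$ to $H_S^*(Y)$. By the Leray–Hirsch theorem it restricts to a basis of $H_S^*(Y')$. The last two assertions follow from the localisation theorem, after tensoring with the fraction field of $H_S^*(\mathrm{pt})$. ∎

Attach a group and a representation to each factor of $\mathscr H$:
$$\text{(A)}\quad(\mathrm{GL}_m,\ \mathfrak{gl}_m),\qquad\qquad\text{(C)}\quad(\mathrm{Sp}_{2m},\ \wedge^2\mathbf C^{2m}\oplus\mathbf C^{2m}).$$
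Let $(\mathsf G,\mathbf V)$ be the product of these pairs. We regard $\mathsf T$ as the diagonal torus of $\mathsf G$, so that $W$ is its Weyl group. Let $\mathsf B$ be the negative Borel subgroup, $\mathscr B=\mathsf G/\mathsf B$, and $\mathbf V^-\subset \mathbf V$ the sum of the negative weight spaces. For $\xi\in\mathbf V$ put
$$\mathscr B_\xi=\{g\mathsf B:\ g^{-1}\xi\in\mathbf V^-\}.$$
If nonempty, this is a product of Springer fibres of type A and of exotic Springer fibres [Ka1].

**Theorem 3.3.2 (Spaltenstein, Hotta–Springer, Kato).** *The restriction $H^*(\mathscr B)\to H^*(\mathscr B_\xi)$ is onto.*

For type (A) see [Sp, HS]. Type (C) is contained in Kato's proof of Shoji's conjecture [Ka2, Theorem E and §5]. That result identifies the cohomology of an exotic Springer fibre, as a module over $\mathbf C[\mathrm{Lie}\,\mathsf T]$ acting by Chern classes, with a quotient of this ring.

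Now fix $s\in\mathsf T$. Its centraliser $H\subset\mathsf G$ is connected, with Weyl group the stabiliser $W_s$. Let $\mathscr F=H/(H\cap\mathsf B)$.

Define an $H$-module $\mathbf V_s\subset\mathbf V$ factor by factor. In $\mathfrak{gl}_m$ and in $\wedge^2\mathbf C^{2m}$ take the $u$-eigenspace of $s$. In $\mathbf C^{2m}$ take the sum of the eigenspaces for $a$ and $-b$. The weights of $\mathbf V_s$ are nonzero, since $u\ne1$. Put $\mathbf V_s^-=\mathbf V_s\cap\mathbf V^-$ and
$$\mathscr E=H\times^{H\cap\mathsf B}(\mathbf V_s/\mathbf V_s^-).$$
This vector bundle on $\mathscr F$ is generated by the sections $\xi\in\mathbf V_s$. The zero set of $\xi$ is $\mathscr F_\xi=\mathscr F\cap\mathscr B_\xi$.

**Lemma 3.3.3.** *For every $\xi\in\mathbf V_s$, the restriction $H^*(\mathscr F)\to H^*(\mathscr F_\xi)$ is onto.*

*Proof.* By the Künneth formula we may treat one factor at a time.

In type (C), split $\mathbf C^{2m}$ into the sum of the eigenspaces of $s$ with positive real eigenvalue and the sum of the others. Both summands are symplectic. Since $u>0$, the triple $(H,\mathbf V_s,\mathbf V_s^-)$ is the product of the triples for the two summands. We may thus assume that all real eigenvalues of $s$ have the same sign. In particular at most one of $a$, $-b$ is an eigenvalue.

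Choose an injective function $\ell$ from the eigenvalues of $s$ in the standard representation to $\mathbf Z$, such that $\ell(z')=\ell(z)+2$ whenever $z'=uz$. In type (C) we also require $\ell(z^{-1})=-\ell(z)$. In type (A) it suffices to choose starting values far apart on the various cosets of $u^{\mathbf Z}$. In type (C) the cosets stable under inversion lie in $\pm u^{\mathbf Z/2}$, where only one sign occurs, and we put $\ell(\pm u^{i/2})=i$. The other cosets come in inverse pairs, on which we choose opposite starting values, large and far apart.

The function $\ell$ defines a cocharacter $\lambda$ of $\mathsf T$ with centraliser $H$. It rescales separately the components of $\xi$ in the summands of $\mathbf V$. Such a rescaling does not change $\mathscr B_\xi$, so $\mathscr B_\xi$ is stable under $\lambda$.

By Theorem 3.3.2 and Lemma 3.3.1, the map $H^*(\mathscr B^\lambda)\to H^*(\mathscr B_\xi^\lambda)$ is onto. Since $\mathscr F$ is a connected component of $\mathscr B^\lambda$, the lemma follows. ∎

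**Proposition 3.3.4.** *Let $S\to\mathsf T$ be a homomorphism of tori. The ideal of $H_S^*(\mathscr F)$ generated by the equivariant Euler class $\mathrm{eu}(\mathscr E)$ is a free $H^*_S(\mathrm{pt})$-module.*

*Proof.* On the smooth projective variety $\mathscr F^S$ write $\mathscr E=\mathscr E^0\oplus\mathscr E'$, where $\mathscr E^0$ is the part fixed by $S$ and $\mathscr E'$ is the moving part. The class $\mathrm{eu}(\mathscr E')$ is not a zero divisor in $H_S^*(\mathscr F^S)$.

The invariant sections $\mathbf V_s^S$ generate $\mathscr E^0$. By Bertini's theorem, a general $\xi\in\mathbf V_s^S$ is a transverse section of $\mathscr E^0$. For such $\xi$, the variety $\mathscr F_\xi$ is $S$-stable. Its fixed locus $\mathscr F_\xi^S$ is the zero set of that transverse section, so it is smooth and projective, possibly empty.

Let $i\colon\mathscr F_\xi^S\to\mathscr F^S$ be the inclusion. Multiplication by $\mathrm{eu}(\mathscr E^0)$ is $i_*i^*$. By Lemmas 3.3.3 and 3.3.1 the map $i^*$ is onto, so $i_*$ is injective by Poincaré duality. For $f\in H^*_S(\mathscr F)$ we obtain
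$$f\,\mathrm{eu}(\mathscr E)=0\iff f_{|\mathscr F^S}\,\mathrm{eu}(\mathscr E^0)=0\iff f_{|\mathscr F^S_\xi}=0\iff f_{|\mathscr F_\xi}=0 .$$
The first and last steps use the injectivity in Lemma 3.3.1.

The ideal is therefore isomorphic to the image of $H^*_S(\mathscr F)$ in $H_S^*(\mathscr F_\xi)$. By the same two lemmas, this image is all of $H_S^*(\mathscr F_\xi)$ and is free. ∎

### 3.4. Proof of flatness

By Lemmas 2.2.1 and 2.3.3(3), it suffices to show that $\mathfrak V_{\mathsf A}$ is flat over each of the tori $\mathsf A$. By Lemma 3.2.1, we must show that $\mathsf nB_A$ is flat over $A=\mathscr O(\mathsf A)$.

Let $(L,\tau)$ be the supercuspidal support of $\delta$. The map $\mathsf A\to\mathfrak c=\mathsf T/W$ lifts to the map $\mathsf A\to\mathsf T$ given by $\chi\mapsto\tau\chi_{|L}$. This is a homomorphism of tori followed by a translation. We check flatness at a closed point. After a translation we may take that point to be $1$; let $s\in\mathsf T$ be its image.

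Put $\mathfrak a=\mathrm{Lie}\,\mathsf A$ and $\mathfrak t=\mathrm{Lie}\,\mathsf T$. In exponential coordinates the completed local ring is $\widehat A=\mathbf C[[\mathfrak a]]$. The ring $B_{\widehat A}$ is a product of local rings indexed by the orbit $Ws$. Composing $\mathsf A\to\mathsf T$ with an element of $W$ does not change $Z\to A$, so it suffices to treat the factor at $s$. By Borel's presentation, this factor is
$$\mathbf C[[\mathfrak t]]\otimes_{\mathbf C[[\mathfrak t]]^{W_s}}\mathbf C[[\mathfrak a]]=H^*_{\mathsf A}(\mathscr F)\otimes_{\mathbf C[\mathfrak a]}\widehat A .$$

Each factor of $\mathsf n$ has the form $1-\gamma X^{-\beta}$, where $\beta$ is a positive weight of $\mathbf V$ and $\gamma\in\{u,a,-b\}$. It is a unit at $s$ unless $\beta(s)=\gamma$. In that case it is a unit times the linear form $\beta\in\mathfrak t^*$.

So up to a unit, $\mathsf n$ is the product of the weights of $\mathbf V_s/\mathbf V_s^-$, that is, $\mathrm{eu}(\mathscr E)$. Proposition 3.3.4, with $S=\mathsf A$, now proves Theorem 3.1.2(1). ∎

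### 3.5. Characters and exponents

*Proof of Theorem 3.1.2(2).* The generic fibre of $\mathfrak V_{\mathsf A}$ is absolutely irreducible. Applying Burnside's theorem to its Hecke module, we see that $\pi_{\rm gen}(\phi_\chi)$ is irreducible for $\chi$ in a dense open set. The same holds for $I(\phi_\chi)$, by generic irreducibility [Ren, VI.8.5]. Where both are irreducible, both equal $\sigma_{\mathrm{ss}(\phi_\chi)}$.

By flatness, the two characters are regular functions of $\chi$. They therefore agree at $\chi=1$, which gives the first assertion.

Suppose $I(\phi)$ is co-Whittaker. Over the local ring of $\mathsf A$ at $1$, the family $\mathrm{Ind}_P^G\,\delta\chi$ is flat, and it is strictly co-Whittaker by Nakayama's lemma. Its generic fibre has the same character as that of $\mathfrak V_{\mathsf A}$, which is irreducible. By Lemma 2.3.3(3) the two families agree. ∎

*Proof of Theorem 3.1.2(3).* We may extend scalars to $\mathbf C$. We use the trace Paley–Wiener theorem [BDK] in the form given in [Ar1, §3]. There the tempered virtual characters are indexed by triples $(M,\delta,r)$, with $r$ in the $R$-group of $\delta$. The triples with $r=1$ form a union of components and index the characters of the $\mathrm{Ind}_P^G\,\delta$.

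It follows that a function of pairs $(M,\delta)$ has the form $\mathrm{tr}(h\,|\,\mathrm{Ind}_P^G\,\delta)$ if it is invariant under conjugation, regular under unramified twists, and supported on finitely many twist orbits. A function as in (3), extended by zero and evaluated at the parameter of $\delta$, has these properties. We conclude by (2). ∎

For an irreducible complex representation $\rho$ of $W_E$, let $\mu(\rho)$ be the real number such that $\rho|\cdot|^{-\mu(\rho)}$ is bounded. Put
$$\|\phi\|^2=\sum\dim(\rho\otimes S_j)\,\mu(\rho)^2,$$
where the sum runs over the indecomposable summands of $\phi$.

**Lemma 3.5.1.** *Let $\phi$ be a complex parameter. Let $\Phi$ be the set of parameters $\phi'$ with $\mathrm{ss}(\phi')=\mathrm{ss}(\phi)$ and $t(\phi')>t(\phi)$. Some constituent of $\pi_{\rm gen}(\phi)$ occurs in no $\pi_{\rm gen}(\phi')$ with $\phi'\in\Phi$. If all the $\mu(\rho)$ for $\phi$ are equal, for instance if $\phi$ is pure, then $\Phi$ is empty.*

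*Proof.* Summing over the parts $j$ of $t(\phi)$, we have
$$\|\mathrm{ss}(\phi)\|^2=\|\phi\|^2+\sum_{j\in t(\phi)}\frac{j^3-j}{12}.$$
By convexity the last sum is strictly increasing for the dominance order. So $\|\phi'\|<\|\phi\|$ for all $\phi'\in\Phi$.

The semisimplification of $I(\phi)$ is that of a sum of standard modules. Their common Langlands exponent has length $\|\phi\|$, for a Weyl-invariant norm independent of $\phi$. Hence $I(\phi)$ has a constituent whose exponent has this length. On the other hand, the exponents of all constituents of $I(\phi')$ have length at most $\|\phi'\|$ [BW, XI.2.13]. With Theorem 3.1.2(2), this proves the first assertion.

The weighted mean of the $\mu(\rho)$ depends only on $\mathrm{ss}(\phi)$. If they are all equal, $\|\phi\|$ is thus as small as possible, and $\Phi$ is empty. ∎

## 4. Langlands correspondence in families

### 4.1. Limit parameters

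Let $\phi=(r,N)$ be a family of parameters over a reduced Noetherian scheme $X$. The representation $r$ gives a morphism $X\to\mathfrak Y_d$. As $X$ is reduced, it factors through a morphism $\alpha\colon X\to\mathfrak X$.

The type is lower semicontinuous, so it is locally constant on a largest dense open subset $X^\circ$. Over $X^\circ$ the images of the powers of $N$ are subbundles. Hence the sheaves
$$\ker\big(N\colon \mathrm{Im}\,N^{j-1}/\mathrm{Im}\,N^j\longrightarrow\mathrm{Im}\,N^j/\mathrm{Im}\,N^{j+1}\big)$$
are locally free and commute with base change. Up to a fixed twist and semisimplification, their fibres are the $\phi_j$. They define a morphism
$$\alpha'\colon X^\circ\to\mathfrak X'$$
lifting $\alpha$. In particular a family over a field gives a point of $\mathfrak X'$, and $\pi_{\rm gen}(\phi_{|x})$ is defined over $k(x)$ for every $x\in X$.

Let $X'$ be the reduced closure of the graph of $\alpha'$ in $X\times_{\mathfrak X}\mathfrak X'$. By Lemma 2.2.1, the projection $\nu\colon X'\to X$ is finite. It is an isomorphism over $X^\circ$. We denote the other projection by $\beta\colon X'\to\mathfrak X'$.

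**Definition 4.1.1.** A *limit* of $\phi$ at a geometric point $x$ of $X$ is a parameter $\beta(x')$, where $x'$ is a geometric point of $X'$ above $x$. It is a limit *along* the generic point $\eta$ if $x'$ lies in the closure of $\nu^{-1}(\eta)$.

There are finitely many limits at $x$, and at least one along each $\eta$ specialising to $x$.

**Lemma 4.1.2.** *A limit $\phi'$ at $x$ along $\eta$ satisfies $\mathrm{ss}(\phi')=\mathrm{ss}(\phi_{|x})$ and $t(\phi')=t(\eta)\geq t(x)$. If $t(\eta)=t(x)$, then $\phi'=\phi_{|x}$ in $\mathfrak X'$.*

*Proof.* The first assertions follow from the construction, the constancy of the type on components of $\mathfrak X'$, and semicontinuity.

If $t(\eta)=t(x)$, then the type is constant near $x$ on the component $\overline{\{\eta\}}$. The classifying map of the restriction of $\phi$ to that component is thus defined at $x$, with value $\phi_{|x}$. Its graph is closed, so this is the only limit along $\eta$. ∎

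### 4.2. Existence, uniqueness and specialisation

**Theorem 4.2.1.** *Let $\phi$ be a family of parameters for $G$ over a reduced Noetherian $k_0$-scheme $X$.*

1. *Up to isomorphism there is exactly one torsion-free strictly co-Whittaker $\mathscr O_X[G]$-module $\pi(\phi)$ such that $\pi(\phi)_{|\eta}\cong\pi_{\rm gen}(\phi_{|\eta})$ for every generic point $\eta$.*

2. *Let $x$ be a geometric point. The fibre $\pi(\phi)_{|x}$ surjects onto $\pi_{\rm gen}(\phi')$ for every limit $\phi'$ at $x$, and each of its irreducible constituents occurs in one of these representations. It surjects onto $\pi_{\rm gen}(\phi_{|x})$ if and only if $t(\eta)=t(x)$ for some generic point $\eta$ specialising to $x$.*

3. *The module $\pi(\phi)$ is flat at $x\in X$ if and only if $\alpha'$ extends to a morphism near $x$. In that case*
$$\pi(\phi)_{|x}\cong\pi_{\rm gen}(\alpha'(x)),$$
*and this is isomorphic to $\pi_{\rm gen}(\phi_{|x})$ if and only if $t(\eta)=t(x)$ for one, equivalently every, generic point $\eta$ specialising to $x$.*

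4. *The condition in (3) holds if $\mathscr O_{X,x}$ is normal. It holds, and $\pi(\phi)_{|x}\cong\pi_{\rm gen}(\phi_{|x})$, if the type is constant near $x$. This is the case if $\phi_{|x}$ is pure.*

*Proof.* Part (1) is Lemma 2.3.3(3).

By Theorem 3.1.2(1), the module $\beta^*\mathfrak V$ is flat over the reduced scheme $X'$. Hence $V'=\nu_*\beta^*\mathfrak V$ is admissible and torsion-free over $X$, with generic fibres $\pi_{\rm gen}(\phi_{|\eta})$. It follows that
$$V:=\pi(\phi)=\mathrm{Im}\big(\alpha^*\mathfrak W\to V'\big).\tag{4.2.1}$$

We prove (2). The surjection $\nu^*\alpha^*\mathfrak W\to\beta^*\mathfrak V$ factors through $\nu^*V$. Taking fibres gives the surjections onto the $\pi_{\rm gen}(\phi')$.

For the constituents, localise at the point underlying $x$, with maximal ideal $\mathfrak m$. Let $J\subset G$ be a compact open subgroup. By the Artin–Rees lemma,
$$V^J\cap\mathfrak m^iV'^J\subset\mathfrak mV^J$$
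for some $i$. So the Hecke module $V^J/\mathfrak mV^J$ is a subquotient of $V'^J/\mathfrak m^iV'^J$. A composition series of $\nu_*\mathscr O_{X'}/\mathfrak m^i$ filters the latter, and the graded pieces are fibres of $\beta^*\mathfrak V^J$ at points above $x$. Every simple subquotient of $V^J/\mathfrak mV^J$ therefore occurs in one of those fibres. Extending scalars and varying $J$ proves the claim.

If $t(\eta)=t(x)$ for some $\eta$, then $\phi_{|x}$ is a limit by Lemma 4.1.2, so the required surjection exists. Otherwise all limits have type larger than $t(x)$. By Lemma 3.5.1, some constituent of $\pi_{\rm gen}(\phi_{|x})$ is then absent from $V_{|x}$. This completes (2).

We prove (3). The map $\alpha'$ extends near $x$ exactly when $\nu$ is an isomorphism near $x$. If so, (4.2.1) gives $V=\alpha'^*\mathfrak V$ there. This is flat and has the stated fibre. Moreover all generic points specialising to $x$ have the type of $\alpha'(x)$. The last assertion of (3) then follows from (2) and Lemma 4.1.2.

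Conversely, suppose that $V$ is flat at $x$. Then $\mathrm{tr}(h\,|\,V)\in\mathscr O_{X,x}$ for all $h\in C_c^\infty(G,k_0)$. In the total ring of fractions this element equals $\beta^*\mathrm{tr}(h\,|\,\mathfrak V)$. By Theorem 3.1.2(3) and the definition of $X'$, these elements generate $(\nu_*\mathscr O_{X'})_x$ as an $\mathscr O_{X,x}$-algebra. So the two rings coincide, and $\nu$ is an isomorphism near $x$.

For (4), the finite birational morphism $\nu$ is an isomorphism near any normal point, and $\alpha'$ is defined on $X^\circ$. If $\phi_{|x}$ is pure, Lemmas 3.5.1 and 4.1.2 give $t(\eta)=t(x)$ for all $\eta$ specialising to $x$. By semicontinuity, $x\in X^\circ$. ∎

**Corollary 4.2.2 (Recognition).** *Let $V$ be an admissible, finitely generated, torsion-free $\mathscr O_X[G]$-module. Suppose that $V_{|x}\cong\pi_{\rm gen}(\phi_{|x})$ for all $x$ in a dense set $\Sigma\subset X$. Then over some open set containing $\Sigma$, the sheaf $V^\psi$ is invertible and $V\cong\pi(\phi)\otimes V^\psi$.*

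*Proof.* The coherent sheaf $V^\psi$ has rank one on the dense set $\Sigma$. As $X$ is reduced, it is invertible near $\Sigma$. The quotient of $V$ by the submodule generated by the images of $\mathfrak W$ has closed support, and this support misses $\Sigma$. After shrinking $X$ and twisting, we may thus assume that $V$ is strictly co-Whittaker.

Its morphism to $\mathfrak X$ agrees with $\alpha$ on $\Sigma$, hence everywhere. So $V$ and $\pi(\phi)$ are both quotients of $\alpha^*\mathfrak W$. For each compact open $J$, the $J$-invariants of the two kernels are subbundles over a dense open set. They agree on $\Sigma$ by Lemma 2.3.3(1), and therefore at the generic points. Now apply Theorem 4.2.1(1). ∎

**Remark 4.2.3 (Several places).** Let $G=\prod_vG_v$ be a finite product of groups as in §1.1, over possibly different local fields, and take for $k_0$ the compositum of the corresponding fields. Then $\mathfrak X$ and $\mathfrak X'$ are products, and $\mathfrak W$ and $\mathfrak V$ are external tensor products. Theorem 3.1.2 and Lemma 3.5.1 pass to products, so §4 holds with the same proofs, the type being the tuple $(t_v)_v$. In particular, for the fibre at $x$ to be $\pi_{\rm gen}(\phi_{|x})$, a single generic point must satisfy $t_v(\eta)=t_v(x)$ for all $v$.

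## 5. Counterexamples

Call a *candidate* any assignment $\Pi$ of co-Whittaker representations to parameters which commutes with field extensions and equals $I(\phi)$ whenever $I(\phi)$ is irreducible. We require $\Pi(\phi)$ to be a quotient of $\mathfrak W_{|\mathrm{ss}(\phi)}$. A candidate yields torsion-free families by Lemma 2.3.3(3). Say that it *specialises* if, for every family with constant monodromy over a smooth variety, the fibre at each closed point $x$ is $\Pi(\phi_{|x})$.

For the groups of §1.1, the candidate $\pi_{\rm gen}$ specialises by Theorem 4.2.1. It is the only one that does. Indeed, any candidate gives the family $\mathfrak V_{\mathsf A}$ over $\mathsf A$, whose fibre at $1$ is $\pi_{\rm gen}(\phi)$.

### 5.1. Degeneration of the monodromy

**Proposition 5.1.1.** *Let $G=\mathrm{SO}_5(F)$.*

1. *There is a family over $\mathbf A^1_{\mathbf C}$ for which $\pi(\phi)_{|0}$ is not a quotient of $\pi_{\rm gen}(\phi_{|0})$.*
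2. *There is a family over a curve with a node $x$, of constant type on one branch, for which $\pi(\phi)_{|x}\not\cong\pi_{\rm gen}(\phi_{|x})$.*

*Proof.* Consider the parameters
$$\phi^{(1)}=S_2\oplus|\cdot|^{1/2}\oplus|\cdot|^{-1/2},\qquad \phi^{(2)}=S_2\oplus S_2 .$$
Each $I(\phi^{(i)})$ is induced from an unramified twist of the Steinberg representation of a maximal Levi subgroup. So both $\pi_{\rm gen}(\phi^{(i)})$ lie in the Iwahori block and have four-dimensional Iwahori invariants. By Lemma 3.5.1 they are not isomorphic. Hence neither is a quotient of the other.

Let $X=\mathrm{Spec}\,\mathbf C[y,z^{\pm1}]/(y(z-1))$. Let $\chi_z$ be the unramified character with value $z$, and let $N_2$ be the monodromy operator of $S_2$. Take
$$\phi=S_2\oplus\big(\chi_z^{-1}|\cdot|^{-1/2}\oplus\chi_z|\cdot|^{1/2},\ yN_2\big).$$
Its value at the node is $\phi^{(1)}$.

On the line $z=1$, the limit at $y=0$ is $\phi^{(2)}$. Theorem 4.2.1(3), applied to that line, gives (1).

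On the branch $y=0$ the type is constant. By Theorem 4.2.1(2), the fibre of $\pi(\phi)$ at the node surjects onto $\pi_{\rm gen}(\phi^{(2)})$. This gives (2). ∎

### 5.2. Other groups

Let $G$ now be any split group, with dual torus $\mathsf T$. Roots will be those of the dual group. We use only the Iwahori block. There $\mathfrak W$ corresponds to $\mathscr He$ [CS1], and (3.2.1) holds with
$$c=\prod_{\beta>0}\frac{1-qX^{-\beta}}{1-X^{-\beta}}.$$

**Proposition 5.2.1.** *For split $\mathrm{SO}_{2n}$ with $n\geq2$, and for $F_4$, no candidate specialises.*

*Proof.* Let $\Delta$ be a basis of a Levi subsystem of the roots. Let $\mathsf A$ be a component of the locus $\{\beta=q^{-1}\text{ for all }\beta\in\Delta\}\subset\mathsf T$. It carries a family of parameters whose monodromy is a fixed regular nilpotent element of that Levi subgroup.

The generic point $\eta$ of $\mathsf A$ has trivial stabiliser in $W$, and $c(w\eta)\ne0$ exactly when $w\Delta>0$. By (3.2.2), the Iwahori invariants of $\mathfrak V_{\mathsf A}$ are therefore the coordinate ring of the reduced scheme
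$$Y=\bigcup_{w\Delta>0}\{(x,wx):x\in\mathsf A\}\subset\mathsf A\times\mathsf T .$$

It suffices to find a point $s\in\mathsf A$ over which $Y$ is not flat. Indeed, the fibre of $\mathfrak V_{\mathsf A}$ at $s$ then has Iwahori invariants of dimension larger than the generic rank. On a general smooth curve through $s$, the torsion-free family is flat of that same generic rank. The two fibres at $s$ differ, so no candidate specialises.

If $Y$ were flat over $s$, it would be Cohen–Macaulay at $(s,s)$. It would then be locally connected in codimension one [Har]. Its components through $(s,s)$ are indexed by the $w\in W_s$ with $w\Delta>0$. In each case we divide these into two nonempty classes, such that components in different classes meet in codimension at least two.

*The group $\mathrm{SO}_{2n}$.* Take $\Delta=\emptyset$ and $s=(1,\dots,1,-1)$. Divide the elements of $W_s$ according to whether they invert the last coordinate. An element of $W(D_n)$ which inverts it is not a reflection, which gives the claim.

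*The group $F_4$.* Number a basis $\alpha_1,\dots,\alpha_4$ as in Bourbaki. Define $s$ by $\alpha_2(s)=q^{-1}$ and $\alpha_i(s)=1$ for $i\neq2$. Choose coordinates $y_1,y_2,x_1,x_2,x_3$ on $\mathrm{Lie}\,\mathsf T$, with $\sum x_i=0$, such that
$$\alpha_1=y_2-y_1,\quad\alpha_2=y_1+2x_3,\quad\alpha_3=x_2-x_3,\quad\alpha_4=x_1-x_2 .$$
Then $W_s=S_2\times S_3$ permutes the $y_i$ and the $x_i$. Take
$$\Delta=\{y_1-x_3,\ y_2+2x_3\}=\{\alpha_2+2\alpha_3+\alpha_4,\ \alpha_1+\alpha_2\}.$$
This is a basis of a Levi subsystem of type $B_2$. Let $\mathsf A$ be the corresponding surface through $s$.

We are free to conjugate $(s,\Delta)$ by $W$, so we may take any system of positive roots. Use the one defined by a regular vector close to $y=(0,\tfrac72)$, $x=(3,-1,-2)$.

Let $w=(\epsilon,\pi)\in W_s$, and put $k=\pi(3)$. If $\epsilon=1$, the condition $w\Delta>0$ reads $-x_k>0$ and $\tfrac72+2x_k>0$, that is, $k=2$. If $\epsilon\neq1$, it reads $\tfrac72-x_k>0$ and $2x_k>0$, that is, $k=1$. These are the two classes.

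For $w,w'$ in different classes, $w^{-1}w'$ exchanges $y_1$ and $y_2$ and moves $x_3$. The tangent space of $\mathsf A$ is defined by $y_1=x_3$ and $y_2=-2x_3$. A tangent vector fixed by $w^{-1}w'$ has $y_1=y_2$, so $x_3=0$. One of $x_1,x_2$ then vanishes too, so the vector is zero. Thus $(s,s)$ is an isolated point of the intersection of the two surfaces, as required. ∎
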